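\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\own}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sparsify}{\textnormal{\textsc{Sparsify}}}
\newcommand{\Isolate}{\textnormal{\textsc{Isolate}}}
\newcommand{\StarCuts}{\textnormal{\textsc{StarCuts}}}
\newcommand{\CutTree}{\textnormal{\textsc{CutTree}}}

\title{An Elementary All-Pairs Min-Cuts Algorithm in Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

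\begin{abstract}
We give a short proof of the theorem of Li, Panigrahi, and Saranurak (FOCS
2021) that a Gomory-Hu tree of a simple $n$-vertex graph can be computed in
$n^{2+o(1)}$ time. Our algorithm lists $\Otil(n)$ cuts that include a mincut
for every vertex pair, and hands the list to Gusfield's classical algorithm.
It uses no recursion, no expander decomposition, and no reduction to
single-source mincuts.
\end{abstract}

\section{Introduction}

In the all-pairs min-cuts problem, we are given an undirected graph with $n$
vertices and $m$ edges, and must find a smallest cut between every two
vertices. Gomory and Hu~\cite{GH61} showed that one tree can represent all
the answers, and that $n-1$ maxflow calls suffice to build it. For unweighted
graphs, Bhalgat {\em et al.}~\cite{BHKP07} obtained a running time of
$\Otil(mn)$,\footnote{$\Otil(\cdot)$ hides factors polylogarithmic in $n$.
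``With high probability'' (w.h.p.) means with probability at least
$1-n^{-a}$, for any desired constant $a$.} which is still cubic when the
graph is dense.

Abboud, Krauthgamer, and Trabelsi~\cite{AKT21a} broke the cubic barrier for
{\em simple} graphs. Soon afterwards, Li, Panigrahi, and
Saranurak~\cite{LPS21}, and independently Abboud {\em et al.}~\cite{AKT21b},
proved the following theorem (see also Zhang~\cite{Zha21}).

\begin{theorem}\label{thm:main}
A randomized algorithm can construct a Gomory-Hu tree of any simple graph on
$n$ vertices in $n^{2+o(1)}$ time, with high probability.
\end{theorem}

The proof in~\cite{LPS21} obtains well-linked sets from an expander
decomposition, solves single-source mincut on each of them, and turns the
answers into a tree by a recursive reduction. Later work reached
$\Otil(n^2)$ time~\cite{AKL+22} and then $m^{1+o(1)}$
time~\cite{ALPS23,AKL+25} even for weighted graphs. The simplest proof of
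Theorem~\ref{thm:main} that we know of is the reduction of Probst Gutenberg,
Kyng, Yuan, and Yuan~\cite{GKYY25} from Gomory-Hu trees of unweighted graphs
to maxflow instances of total size $\Otil(m)$. That algorithm is also
recursive. One must find many compatible mincuts at once, show that they make
enough progress, control the total size of the contracted subproblems, and
join the trees that come back.

In this paper, we prove Theorem~\ref{thm:main} without any of these steps. We
only collect cuts in a list. They may cross, and most of them may be useless.
To find the mincuts of size about $d$, we sort the vertices of degree at least
$d$ into {\em groups} that no cut of size less than $d/2$ splits. The proof
then consists of three observations.
\begin{enumerate}
\item An $s$-$t$ mincut either isolates $s$ or $t$ from the rest of their
group, or it is {\em friendly}: every vertex of degree at least $d$ has at
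least $d/4$ neighbors on its own side.
\item There are at most $2n/d$ groups, so we can afford to compute the
isolating cuts of each one separately.
\item A friendly cut survives, with constant probability, when each vertex of
degree at least $d$ is merged with a random neighbor among $\Otil(n/d)$
sampled centers. With so few centers, we can afford the original Gomory-Hu
algorithm on them.
\end{enumerate}
Altogether we make $\Otil(n/d)$ maxflow calls, and standard sparsification
leaves $O(nd)$ edges in each.

Theorem~\ref{thm:main} then follows from almost-linear time
maxflow~\cite{CKL+22}. That algorithm postdates~\cite{LPS21}, but our
simplification does not depend on it. The two older subroutines used
in~\cite{LPS21} work as well, and recover the sharper bound known
from~\cite{AKL+22}.

\begin{theorem}\label{thm:polylog}
Using the maxflow algorithm of~\cite{BLL+21} and the partial tree algorithm
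of~\cite{HKP07,BHKP07}, the running time in Theorem~\ref{thm:main} can be
made $\Otil(n^2)$.
\end{theorem}

Several ideas here come from earlier work. The budget of about $n/d$ maxflow
calls on a sparse certificate for each scale $d$ is
from~\cite{LPS21,AKT21b,Zha21}. The closest precursor is the paper of Abboud,
Krauthgamer, and Trabelsi~\cite{AKT22}, who divided mincuts into friendly and
unfriendly ones and found the latter with isolating cuts. Our first
observation is a version of their argument. They treat friendly cuts with an
expander-based sparsifier, which they plug into the earlier $n^{2+o(1)}$-time
algorithms. The merging step is the {\em star contraction} of Apers {\em et
al.}~\cite{AEG+22}, a descendant of the contractions in~\cite{KT19,GNT20}.
Kenneth-Mordoch and Krauthgamer added the degree threshold~\cite{KK25a}, and
used the contraction for unfriendly mincuts in a cut-query Gomory-Hu
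algorithm~\cite{KK25b}, which retains both expander decomposition and the
single-source reduction. They study the structure of unfriendly mincuts
further in~\cite{KK26}. Our second observation is akin to the theorem of Lo
and Schmidt~\cite{LS17} that a simple graph of minimum degree $\delta$ has
$O(n/\delta)$ many $\delta$-edge-connected components. What we add is the use
of star contraction to leave few {\em terminals} for the friendly cuts, and of
counting to leave few {\em terminal sets} for the others. Together, these make
the recursive framework unnecessary.

\paragraph{Organization.}
Section~\ref{sec:algo} states the three observations as lemmas, gives the
algorithm, and derives both theorems. The lemmas are proved in
Sections~\ref{sec:groups} and~\ref{sec:star}. Appendix~\ref{sec:isolating}
recalls the short proof of the Isolating Cuts Lemma. Thus, the only results
used without proof for Theorem~\ref{thm:main} are a maxflow algorithm and the
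classical algorithms of Gomory and Hu, Gusfield, and Nagamochi and Ibaraki.

\section{Gomory-Hu Tree Algorithm}\label{sec:algo}

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices. We identify a cut with
either of its sides $S\subseteq V$. Its {\em size} $\delta_G(S)$ is the number
of edges with exactly one endpoint in $S$. A cut {\em separates} two vertices
if it contains exactly one of them, and {\em splits} a set if it separates two
of its members. An {\em $s$-$t$ mincut} is a smallest cut separating $s$ and
$t$, and $\mincut_G(s,t)$ is its size.

\begin{definition}[Gomory-Hu tree]
A weighted tree on $V$ is a {\em Gomory-Hu tree} of $G$ if, for all $s\ne t$,
deleting a lightest edge of the $s$-$t$ path divides $V$ into the two sides of
an $s$-$t$ mincut of $G$, whose size is the weight of that edge.
\end{definition}

\paragraph{Cut Lists.}
The algorithm maintains a list $\cF$ of cuts, each stored as an $n$-bit vector
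together with its size in $G$. We say that $\cF$ {\em covers} a pair $s,t$ if
it contains an $s$-$t$ mincut of $G$. We use the classical Gomory-Hu algorithm
in two forms. The first supplies cuts for the list, and the second turns the
finished list into a tree.

\begin{theorem}[\cite{GH61}; see Section 15.4 of~\cite{Sch03}]\label{thm:gh}
Given a multigraph with $n$ vertices, $m$ edges, and $r\ge1$ terminals, one can
find $r-1$ cuts that include a mincut for every pair of terminals, together
with their sizes. This takes $r-1$ maxflow calls on contractions of the
multigraph and $O(r(m+n))$ further time.
\end{theorem}

\begin{theorem}[\cite{Gus90}]\label{thm:gusfield}
Suppose an oracle, given $s$ and $t$, returns an arbitrary $s$-$t$ mincut of
$G$ and its size. Then a Gomory-Hu tree of $G$ can be built with $n-1$ oracle
queries and $O(n^2)$ further time.
\end{theorem}

\paragraph{Sparsification.}
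The algorithm runs in phases $d=1,2,4,\ldots$, where phase $d$ is responsible
for the pairs with $d\le\mincut_G(s,t)<2d$. It works in a sparse subgraph
$H=\Sparsify(G,2d)$, given by the following result of Nagamochi and Ibaraki.

\begin{lemma}[\cite{NI92}]\label{lem:sparsify}
There is an $O(m+n)$-time algorithm $\Sparsify(G,k)$ that returns a spanning
subgraph $H$ with at most $nk$ edges such that
$\delta_H(S)\ge\min\{\delta_G(S),k\}$ for all $S\subseteq V$.
\end{lemma}

Since $H$ is a subgraph of $G$, it is simple and $\delta_H\le\delta_G$. So, in
phase $d$,
\begin{equation}\label{eq:cert}
\delta_H(S)=\delta_G(S)\quad\text{whenever either of them is less than }2d.
\end{equation}

\paragraph{Groups.}
The cuts found in earlier phases determine the terminal sets for phase $d$.

\begin{definition}
A vertex is {\em heavy} if its degree in $H$ is at least $d$. Two heavy
vertices are equivalent if no cut in $\cF$ of size less than $d/2$ separates
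them. A {\em group} is an equivalence class with at least two vertices.
\end{definition}

\begin{lemma}\label{lem:groups}
There are at most $2n/d$ groups.
\end{lemma}

For $s\in K\subseteq V$, a {\em minimum isolating cut} of $s$ in $K$ is a
smallest cut $I$ with $I\cap K=\{s\}$. We compute these cuts in every group,
using a tool of Li and Panigrahi and of Abboud {\em et al.}

\begin{lemma}[Isolating Cuts Lemma~\cite{LP20,AKT21a}]\label{lem:isolating}
Let $H$ have $n$ vertices and $m'$ edges, and let $|K|\ge2$. There is an
algorithm $\Isolate(H,K)$ that finds a minimum isolating cut of every $s\in K$,
together with its size. It makes $O(\log n)$ maxflow calls on graphs with
$O(n)$ vertices and $O(m')$ edges, and takes $\Otil(m'+n)$ further time.
\end{lemma}

\paragraph{The Main Lemma.}
Call a cut {\em friendly} if every heavy vertex has at least $d/4$ neighbors
in $H$ on its own side of the cut. The mincuts that $\Isolate$ can miss are
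all friendly.

\begin{lemma}\label{lem:dichotomy}
Let $K\subseteq V$ be such that every cut splitting $K$ has size at least
$d/2$ in $H$. Let $S$ be an $s$-$t$ mincut of $H$, where $s,t\in K$. Then
$S$ is friendly, or one of $s,t$ is the only vertex of $K$ on its side.
\end{lemma}

\paragraph{Star Contraction.}
Friendly mincuts are found by the following subroutine.

\begin{lemma}\label{lem:star}
Let $1\le d\le n$, and let $H$ be a simple graph with $n$ vertices and at most
$2nd$ edges. There is a randomized algorithm $\StarCuts(H,d)$ that returns
cuts of $H$, with their sizes, such that the following hold.
\begin{enumerate}
\item If $s$ and $t$ are heavy and have a friendly $s$-$t$ mincut of size less
than $2d$, then an $s$-$t$ mincut of $H$ is returned with probability at least
$\gamma$, for an absolute constant $\gamma>0$.
\item W.h.p., it returns $\Otil(n/d)$ cuts, makes $\Otil(n/d)$ maxflow calls
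on contractions of $H$, and takes $\Otil(n^2)$ further time.
\end{enumerate}
\end{lemma}

\paragraph{The Algorithm.}
Algorithm~\ref{alg:main} puts these tools together. In it, $C$ is a
sufficiently large constant. By~\eqref{eq:cert}, the sizes stored in
Step~2(e) are the true sizes in $G$.

\begin{algorithm}[ht]
\caption{$\CutTree(G)$}\label{alg:main}
\begin{enumerate}
\item Let $\cF$ consist of the connected components of $G$, as cuts of size $0$.
\item For $d=1,2,4,\ldots$ while $d\le n$:
  \begin{enumerate}
  \item Let $H\gets\Sparsify(G,2d)$.
  \item Compute the groups.
  \item Run $\Isolate(H,K)$ for every group $K$.
  \item Run $\StarCuts(H,d)$ independently $\lceil C\ln n\rceil$ times.
  \item Add to $\cF$ every cut from (c) and (d) whose size in $H$ is less
  than $2d$.
  \end{enumerate}
\item Build the tree by Theorem~\ref{thm:gusfield}, answering each query $s,t$
with a smallest cut in $\cF$ that separates $s$ and $t$.
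\end{enumerate}
\end{algorithm}

We begin with the effect of one phase.

\begin{lemma}\label{lem:phase}
Suppose that when phase $d$ begins, $\cF$ covers all pairs with
$\mincut_G(s,t)<d$. Then w.h.p., when it ends, $\cF$ covers all pairs with
$\mincut_G(s,t)<2d$.
\end{lemma}

\begin{proof}
Fix $s,t$ with $d\le\mincut_G(s,t)<2d$. By~\eqref{eq:cert}, $G$ and $H$ have
the same $s$-$t$ mincuts, with the same size. So it is enough that Step~2(c)
or~2(d) finds an $s$-$t$ mincut of $H$. Every cut separating $s$ and $t$,
including $\{s\}$ and $\{t\}$, has size at least $d$ in both graphs. Hence $s$
and $t$ are heavy and lie in a common group $K$.

Every cut splitting $K$ has size at least $d/2$ in $H$. Otherwise,
by~\eqref{eq:cert}, some $u,v\in K$ would have $\mincut_G(u,v)<d/2$. Since
$\cF$ covers such a pair, $u$ and $v$ would not be equivalent.

We may therefore apply Lemma~\ref{lem:dichotomy} to an $s$-$t$ mincut $S$ of
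$H$. Suppose one of $s,t$, say $s$, is the only vertex of $K$ on its side. Then
the cut that $\Isolate(H,K)$ returns for $s$ has size at most $\delta_H(S)$
and separates $s$ and $t$, so it is an $s$-$t$ mincut. Otherwise $S$ is
friendly. By Lemma~\ref{lem:star}, Step~2(d) then misses all $s$-$t$ mincuts
with probability at most $(1-\gamma)^{C\ln n}\le n^{-\gamma C}$. A union bound
over the pairs finishes the proof.
\end{proof}

\begin{lemma}\label{lem:correct}
W.h.p., Algorithm~\ref{alg:main} returns a Gomory-Hu tree of $G$.
\end{lemma}

\begin{proof}
Step~1 covers all pairs with $\mincut_G(s,t)=0$. The last phase has $2d>n$, and
all mincuts of a simple graph have size less than $n$. By
Lemma~\ref{lem:phase} and induction, the final list covers every pair w.h.p.
In that case, every query in Step~3 is answered with a mincut, and
Theorem~\ref{thm:gusfield} applies.
\end{proof}

Next, we account for the work.

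\begin{lemma}\label{lem:time}
W.h.p., phase $d$ makes $\Otil(n/d)$ maxflow calls on graphs with $O(n)$
vertices and $O(nd)$ edges, and Algorithm~\ref{alg:main} takes $\Otil(n^2)$
time outside its maxflow calls.
\end{lemma}

\begin{proof}
The graph $H$ has at most $2nd$ edges and is found in $O(n^2)$ time. By
Lemmas~\ref{lem:groups} and~\ref{lem:isolating}, Step~2(c) makes $\Otil(n/d)$
calls and takes $(2n/d)\cdot\Otil(nd)=\Otil(n^2)$ further time. It yields at
most $n$ cuts, because the groups are disjoint. By Lemma~\ref{lem:star},
Step~2(d) obeys the same bounds on calls and time, and yields $\Otil(n/d)$ cuts.

There are $O(\log n)$ phases, so $|\cF|=\Otil(n)$ throughout. Storing a cut
takes $O(n)$ time. So does refining a partition of the heavy vertices by a
cut, and hence Step~2(b) takes $\Otil(n^2)$ time. Finally, each of the $n-1$
queries in Step~3 takes $\Otil(n)$ time, as it reads just two bits and the
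size of each cut in $\cF$.
\end{proof}

It remains to choose a maxflow algorithm. Parallel edges are treated as integer
capacities, and a mincut is read off the residual graph in linear time.

\begin{theorem}\label{thm:flow}
In a graph with $n$ vertices, $m$ edges, and polynomially bounded integer
capacities, a maximum flow can be computed w.h.p.\ in $(m+n)^{1+o(1)}$
time~\cite{CKL+22}, and also in $\Otil(m+n^{1.5})$ time~\cite{BLL+21}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Lemma~\ref{lem:correct}. By Lemma~\ref{lem:time} and the first
bound of Theorem~\ref{thm:flow}, the maxflow calls in each of the $O(\log n)$
phases take $\Otil(n/d)\cdot(nd)^{1+o(1)}=n^{2+o(1)}$ time. Everything else
takes $\Otil(n^2)$ time.
\end{proof}

\paragraph{Skipping the Early Phases.}
The second bound of Theorem~\ref{thm:flow} is fast enough once $d\ge\sqrt n$.
As in~\cite{LPS21}, smaller mincuts can be left to the following result, which
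we need only for Theorem~\ref{thm:polylog}.

\begin{theorem}[\cite{HKP07,BHKP07}]\label{thm:partial}
Given a simple graph $G$ and an integer $c\ge1$, one can compute w.h.p., in
$\Otil(m+nc^2)$ time, a weighted tree on the parts of a partition of $V$ with
the following property. Each tree edge induces a cut of $G$ whose size is the
weight of the edge, and these cuts include an $s$-$t$ mincut whenever
$\mincut_G(s,t)\le c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let $c$ be the power of two in $[\sqrt n,2\sqrt n)$. In Step~1, initialize
$\cF$ with the fewer than $n$ cuts of Theorem~\ref{thm:partial}, in
$\Otil(n^2)$ time. Start Step~2 at $d=c$. The hypothesis of
Lemma~\ref{lem:phase} holds w.h.p.\ for this first phase, so
Lemmas~\ref{lem:correct} and~\ref{lem:time} follow as before. The maxflow
calls in phase $d\ge\sqrt n$ take
$\Otil(n/d)\cdot\Otil(nd+n^{1.5})=\Otil(n^2)$ time.
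\end{proof}

\section{Groups and Their Mincuts}\label{sec:groups}

This section proves the two structural lemmas. All degrees and neighbors refer
to $H$.

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
Suppose there are $q\ge1$ groups. Start with the partition $\{V\}$. While some
part contains two groups, take a cut in $\cF$ of size less than $d/2$ that
separates them, and divide this one part along the cut. Such a cut splits no
group, and each of the two new parts contains a group. After $q-1$ steps, we
therefore have $q$ parts with one group each. Each step puts fewer than $d/2$
new edges of $H$ between different parts, so $\sum_P\delta_H(P)\le qd$, where
$P$ ranges over the final parts.

Each part $P$ contains two heavy vertices. Since $H$ is simple, each of them
has at least $d-|P|$ edges leaving $P$. Hence
\[
qd\ \ge\ \sum_P\delta_H(P)\ \ge\ \sum_P2(d-|P|)\ =\ 2qd-2n,
\]
which gives $q\le2n/d$.
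\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Assume that each side of $S$ contains at least two vertices of $K$. We show
that $S$ is friendly. Let $v$ be a heavy vertex, with $\own(v)$ neighbors on
its own side and $\out(v)$ on the other. Moving $v$ to the other side gives a
cut $S'$ with
\[
\delta_H(S')=\delta_H(S)+\own(v)-\out(v).
\]
If $v\notin\{s,t\}$, then $S'$ still separates $s$ and $t$, so
$\delta_H(S')\ge\delta_H(S)$. Thus $\own(v)\ge\out(v)$, and $\own(v)\ge d/2$
because $v$ is heavy.

If $v\in\{s,t\}$, then the cut $\{v\}$ separates $s$ and $t$, so
$\delta_H(S)\le\own(v)+\out(v)$. By our assumption, $S'$ still splits $K$.
Therefore $d/2\le\delta_H(S')\le2\,\own(v)$, that is, $\own(v)\ge d/4$.
\end{proof}

\section{Friendly Mincuts via Star Contraction}\label{sec:star}

Here we prove Lemma~\ref{lem:star}. Algorithm~\ref{alg:star} performs the star
contraction of~\cite{AEG+22,KK25a}, and then runs the classical Gomory-Hu
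algorithm with only the centers as terminals. We make no attempt to optimize
constants.

\begin{algorithm}[ht]
\caption{$\StarCuts(H,d)$}\label{alg:star}
\begin{enumerate}
\item Make each vertex a {\em center} independently with probability
$p=\min\{1,(96\ln n)/d\}$.
\item Each heavy vertex (center or not) that has an edge to a center picks one
such edge, uniformly and independently.
\item Contract all picked edges, keeping parallel edges. The {\em terminals}
are the nodes of the resulting multigraph that contain a center.
\item If there are at least two terminals, apply Theorem~\ref{thm:gh} and
return its cuts as subsets of $V$. Otherwise, return no cuts.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
(1) Let $S$ be a friendly $s$-$t$ mincut with $\delta_H(S)<2d$. For a heavy
vertex $v$, let $a_v$ count its neighbors that are centers on its own side of
$S$, and let $b_v$ count those on the other side. We claim that, with
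probability at least $1/4$,
\begin{equation}\label{eq:good}
a_v\ge pd/8\ \text{ for all heavy }v,
\qquad\text{and}\qquad
\sum_{v\text{ heavy}}b_v\le8pd.
\end{equation}
Since $S$ is friendly, $a_v$ is binomial with mean at least $pd/4$. If $p=1$,
the first condition always holds. If $p<1$, a Chernoff bound and a union bound
show that it fails with probability at most $n\,e^{-pd/32}=n^{-2}\le1/4$. Next,
each edge of the cut contributes at most $2p$ to the expectation of
$\sum_vb_v$, so this expectation is less than $4pd$. By Markov's inequality,
the second condition fails with probability at most $1/2$. The claim follows.

Fix centers that satisfy~\eqref{eq:good}. Then every heavy vertex picks an
edge, and the probability that no picked edge crosses $S$ is
\[
\prod_{v\text{ heavy}}\frac{1}{1+b_v/a_v}
\ \ge\ \exp\Big(-\sum_{v\text{ heavy}}\frac{b_v}{a_v}\Big)
\ \ge\ \exp\Big(-\frac{8pd}{pd/8}\Big)\ =\ e^{-64}.
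\]
When this happens, $S$ is a cut of the contracted multigraph, and it separates
the node containing $s$ from the node containing $t$. Both nodes are
terminals, because $s$ and $t$ are heavy and so were merged with centers.
Step~4 therefore returns a cut of size at most $\delta_H(S)$ between these
nodes. As a subset of $V$, it has the same size in $H$ and separates $s$ and
$t$, so it is an $s$-$t$ mincut. This proves (1) with $\gamma=e^{-64}/4$.

(2) The expected number of centers is at most $96(n/d)\ln n$. As $d\le n$, a
Chernoff bound shows that w.h.p.\ there are $O((n/d)\log n)$ centers, and hence
at most this many terminals. The contracted multigraph has at most $2nd$ edges
and is built in $O(nd)$ time. The stated bounds now follow from
Theorem~\ref{thm:gh}.
\end{proof}

\section{Conclusion}

In a simple graph, isolating cuts and star contraction together produce a short
list with a mincut for every pair, and this suffices to build a Gomory-Hu tree
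in $n^{2+o(1)}$ time. The argument is tailored to this theorem. It needs a
vertex of degree $d$ to have $d$ distinct neighbors, so it does not apply to
multigraphs. It also spends quadratic time on the list, so it does not give
the bounds for sparse graphs in~\cite{LPS21,ALPS23,GKYY25}. It would be
interesting to know whether an equally direct, non-recursive algorithm can
overcome either limitation.

\begin{thebibliography}{GKYY25}

\bibitem[AEG+22]{AEG+22}
S.~Apers, Y.~Efron, P.~Gawrychowski, T.~Lee, S.~Mukhopadhyay, and D.~Nanongkai.
\newblock Cut query algorithms with star contraction.
\newblock In {\em FOCS}, 2022. arXiv:2201.05674.

\bibitem[AKL+22]{AKL+22}
A.~Abboud, R.~Krauthgamer, J.~Li, D.~Panigrahi, T.~Saranurak, and O.~Trabelsi.
\newblock Breaking the cubic barrier for all-pairs max-flow: Gomory-Hu tree in
nearly quadratic time.
\newblock In {\em FOCS}, 2022. arXiv:2111.04958.

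\bibitem[AKL+25]{AKL+25}
A.~Abboud, R.~Kyng, J.~Li, D.~Panigrahi, M.~Probst Gutenberg, T.~Saranurak,
W.~Yuan, and W.~Yuan.
\newblock Deterministic almost-linear-time Gomory-Hu trees.
\newblock In {\em FOCS}, 2025. arXiv:2507.20354.

\bibitem[AKT21a]{AKT21a}
A.~Abboud, R.~Krauthgamer, and O.~Trabelsi.
\newblock Subcubic algorithms for Gomory-Hu tree in unweighted graphs.
\newblock In {\em STOC}, 2021. arXiv:2012.10281.

\bibitem[AKT21b]{AKT21b}
A.~Abboud, R.~Krauthgamer, and O.~Trabelsi.
\newblock APMF $<$ APSP? Gomory-Hu tree for unweighted graphs in
almost-quadratic time.
\newblock In {\em FOCS}, 2021. arXiv:2106.02981.

\bibitem[AKT22]{AKT22}
A.~Abboud, R.~Krauthgamer, and O.~Trabelsi.
\newblock Friendly cut sparsifiers and faster Gomory-Hu trees.
\newblock In {\em SODA}, 2022. arXiv:2110.15891.

\bibitem[ALPS23]{ALPS23}
A.~Abboud, J.~Li, D.~Panigrahi, and T.~Saranurak.
\newblock All-pairs max-flow is no harder than single-pair max-flow: Gomory-Hu
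trees in almost-linear time.
\newblock In {\em FOCS}, 2023.

\bibitem[BHKP07]{BHKP07}
A.~Bhalgat, R.~Hariharan, T.~Kavitha, and D.~Panigrahi.
\newblock An $\Otil(mn)$ Gomory-Hu tree construction algorithm for unweighted
graphs.
\newblock In {\em STOC}, pages 605--614, 2007.

\bibitem[BLL+21]{BLL+21}
J.~van den Brand, Y.~T. Lee, Y.~P. Liu, T.~Saranurak, A.~Sidford, Z.~Song, and
D.~Wang.
\newblock Minimum cost flows, MDPs, and $\ell_1$-regression in nearly linear
time for dense instances.
\newblock In {\em STOC}, 2021. arXiv:2101.05719.

\bibitem[CKL+22]{CKL+22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
\newblock Maximum flow and minimum-cost flow in almost-linear time.
\newblock In {\em FOCS}, 2022.

\bibitem[GH61]{GH61}
R.~E. Gomory and T.~C. Hu.
\newblock Multi-terminal network flows.
\newblock {\em J. Soc. Indust. Appl. Math.}, 9(4):551--570, 1961.

\bibitem[GKYY25]{GKYY25}
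M.~Probst Gutenberg, R.~Kyng, W.~Yuan, and W.~Yuan.
\newblock A simple and fast reduction from Gomory-Hu trees to polylog maxflows.
\newblock arXiv:2509.02520, 2025.

\bibitem[GNT20]{GNT20}
M.~Ghaffari, K.~Nowicki, and M.~Thorup.
\newblock Faster algorithms for edge connectivity via random 2-out
contractions.
\newblock In {\em SODA}, 2020.

\bibitem[Gus90]{Gus90}
D.~Gusfield.
\newblock Very simple methods for all pairs network flow analysis.
\newblock {\em SIAM J. Comput.}, 19(1):143--155, 1990.

\bibitem[HKP07]{HKP07}
R.~Hariharan, T.~Kavitha, and D.~Panigrahi.
\newblock Efficient algorithms for computing all low $s$-$t$ edge
connectivities and related problems.
\newblock In {\em SODA}, pages 127--136, 2007.

\bibitem[KK25a]{KK25a}
Y.~Kenneth-Mordoch and R.~Krauthgamer.
\newblock Cut-query algorithms with few rounds.
\newblock arXiv:2506.20412, 2025.

\bibitem[KK25b]{KK25b}
Y.~Kenneth-Mordoch and R.~Krauthgamer.
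\newblock All-pairs minimum cut using $\Otil(n^{7/4})$ cut queries.
\newblock arXiv:2510.16741, 2025.

\bibitem[KK26]{KK26}
Y.~Kenneth-Mordoch and R.~Krauthgamer.
\newblock Faster all-pairs minimum cut: Bypassing exact max-flow.
\newblock In {\em STOC}, 2026. arXiv:2511.10036.

\bibitem[KT19]{KT19}
K.~Kawarabayashi and M.~Thorup.
\newblock Deterministic edge connectivity in near-linear time.
\newblock {\em J. ACM}, 66(1), 2019.

\bibitem[LP20]{LP20}
J.~Li and D.~Panigrahi.
\newblock Deterministic min-cut in poly-logarithmic max-flows.
\newblock In {\em FOCS}, 2020.

\bibitem[LPS21]{LPS21}
J.~Li, D.~Panigrahi, and T.~Saranurak.
\newblock A nearly optimal all-pairs min-cuts algorithm in simple graphs.
\newblock In {\em FOCS}, 2021. arXiv:2106.02233.

\bibitem[LS17]{LS17}
O.-H.~S. Lo and J.~M. Schmidt.
\newblock Cut tree structures with applications on contraction-based
sparsification.
\newblock arXiv:1707.00572, 2017.

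\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
\newblock A linear-time algorithm for finding a sparse $k$-connected spanning
subgraph of a $k$-connected graph.
\newblock {\em Algorithmica}, 7:583--596, 1992.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem[Zha21]{Zha21}
T.~Zhang.
\newblock Faster cut-equivalent trees in simple graphs.
\newblock arXiv:2106.03305, 2021.

\end{thebibliography}

\appendix

\section{Computing Isolating Cuts}\label{sec:isolating}

The following argument is due to~\cite{LP20,AKT21a}.

\begin{proof}[Proof of Lemma~\ref{lem:isolating}]
Number the vertices of $K$ from $0$ to $|K|-1$ in binary. For each of the
$\lceil\log_2|K|\rceil$ bit positions, use one maxflow call to find a smallest
cut with the vertices of $K$ having bit $0$ on one side and those having bit
$1$ on the other. These cuts partition $V$ into {\em cells}, where two vertices
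share a cell if none of the cuts separates them. The cell $W_s$ of $s\in K$
contains no other vertex of $K$.

Among the minimum isolating cuts of $s$, let $I$ be minimal under inclusion.
We claim that $I\subseteq W_s$. Let $A$ be the side containing $s$ of any one
of the cuts above. Since $A\cup I$ and $A$ contain the same vertices of $K$, we
have $\delta_H(A\cup I)\ge\delta_H(A)$. Submodularity gives
\[
\delta_H(A\cap I)\le\delta_H(I)+\delta_H(A)-\delta_H(A\cup I)\le\delta_H(I).
\]
As $A\cap I$ also isolates $s$, the choice of $I$ forces $I\subseteq A$. The
claim follows.

Now form $H'$ by adding a vertex $z$ and replacing each edge $uv$ between
different cells by the two edges $uz$ and $vz$. For every $Y\subseteq V$,
\[
\delta_{H'}(Y)=\sum_{\text{cells }W}\delta_H(Y\cap W).
\]
One more maxflow call minimizes the left side over all $K\subseteq Y\subseteq V$,
and hence minimizes each term on the right separately. By the claim,
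$Y\cap W_s$ is then a minimum isolating cut of $s$, for every $s\in K$. These
sets are disjoint, so one pass over the edges gives all their sizes. Each call
is on a graph with at most $n+1$ vertices and $2m'$ edges, and the remaining
work is $O((m'+n)\log n)$.
\end{proof}

\end{document}
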